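\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FL}{\mathcal FL}
\newcommand{\hb}{\widehat b}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cj}{\overline}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[The periodic quadratic NLS in Fourier--Lebesgue spaces]
{Sharp local well-posedness of the two-dimensional periodic nonlinear Schr\"odinger equation with nonlinearity $\cj u^2$ in Fourier--Lebesgue spaces}
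\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that the nonlinear Schr\"odinger equation on $\T^2$ with nonlinearity $\cj u^2$ is locally well-posed in $H^s$ for $s>-\frac23$. The scaling critical regularity is $-1$. We extend the local theory to spaces that come arbitrarily close to scaling, and we find its exact range. For $2\le p<\infty$, the equation is locally well-posed in the Fourier--Lebesgue space $\FL^{s,p}(\T^2)$ if and only if $s>-\frac4{3p}$, or $s=-\frac4{3p}$ and $p\le3$. In the corresponding Besov scale, the endpoint holds exactly when the summation index is at most $3$. In all other cases, smooth solutions approximately join any two states in arbitrarily short time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The quadratic nonlinear Schr\"odinger equation}
We study the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
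\begin{cases}
i\partial_tu+\Delta u=\cj u^2\\ u|_{t=0}=u_0
\end{cases}
\qquad(x,t)\in\T^2\times\R,\quad \T=\R/2\pi\Z,
\end{equation}
with rough initial data. On the plane, the symmetry $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$ singles out the space $\dot H^{-1}$, and local well-posedness holds in $H^s(\R^2)$ for all $s>-1$ \cite{Ki09}.

The periodic theory stops earlier. Kenig, Ponce and Vega \cite{KPV} reached $s>-\frac12$ on $\T$. Gr\"unrock \cite{Gr00} reached the same range on $\T^2$ and showed that the usual bilinear estimate fails below it. Liu \cite{Liu} modified the $X^{s,b}$-spaces at high modulation and obtained $s>-\frac23$ on both $\T$ and $\T^2$. Kishimoto \cite{Ki19} proved norm inflation in $H^s(\T^2)$ for $s\le-1$. The range $-1<s\le-\frac23$ is left open in \cite{Liu}.

One way to approach the scaling threshold is to measure the data in the Fourier--Lebesgue norm $\|f\|_{\FL^{s,p}}=\|\jb n^s\ft f(n)\|_{\ell^p}$; see \cite{Gr04,GH} for other equations and Thomann \cite{Th} for the nonlinearity $\cj u^2$ on the circle. We use the finer scale (cf.\ \cite{Oh})
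\[
\|f\|_{\hb^s_{p,q}}=\Big(\sum_{N\ge1\text{ dyadic}}N^{sq}\|\ft f\|_{\ell^p(\jb n\sim N)}^q\Big)^{1/q}.
\]
It contains $\FL^{s,p}=\hb^s_{p,p}$, $H^s=\hb^s_{2,2}$ and the Besov spaces $B^s_{2,q}=\hb^s_{2,q}$. In two dimensions, $\hb^s_{p,q}$ scales like $H^{s+2/p-1}$. Set
\[
s_*=s_*(p)=-\frac4{3p}.
\]
At regularity $s_*$, the space scales like $H^{-1+\frac2{3p}}$. As $p$ increases from $2$ to $\infty$, this exponent runs through the whole interval $(-1,-\frac23]$.

We call $u\in C(I;\mathcal D'(\T^2))$ a solution on the interval $I$ if $(\cj{P_{\le N}u})^2$ converges to $(i\partial_t+\Delta)u$ in the sense of distributions. Here $P_{\le N}$ is the projection onto spatial frequencies $|n|\le N$.

\begin{theorem}\label{THM1}
Let $2\le p<\infty$ and $1\le q<\infty$. Suppose that
\begin{equation}\label{range}
s>s_*(p),\qquad\text{or}\qquad s=s_*(p)\ \text{ and }\ q\le3.
\end{equation}
Then \eqref{NLS} is locally well-posed in $\hb^s_{p,q}(\T^2)$. More precisely, for every $R>0$ there are $T>0$ and a Lipschitz map $u_0\mapsto u$ from the ball of radius $R$ in $\hb^s_{p,q}$ to $C([-T,T];\hb^s_{p,q})$ such that $u$ solves \eqref{NLS}, and $u$ is smooth whenever $u_0$ is smooth. The solution is unique in the class specified in Subsection \ref{SS:LWP}.
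\end{theorem}

The condition \eqref{range} is also necessary.

\begin{theorem}\label{THM2}
Let $2\le p<\infty$ and $1\le q<\infty$, and suppose that \eqref{range} fails. Let $u_0,u_1\in\hb^s_{p,q}(\T^2)$ and $\eps>0$. Then, for every sufficiently small $T>0$, the equation in \eqref{NLS} has a smooth solution $u$ on $[0,T]$ with
\[
\|u(0)-u_0\|_{\hb^s_{p,q}}+\|u(T)-u_1\|_{\hb^s_{p,q}}<\eps .
\]
\end{theorem}

Taking $u_1$ to be a large constant, we obtain norm inflation at every initial datum. It occurs in the mean of $u$, and hence in every Sobolev norm. Table \ref{table} lists the main special cases of the two theorems.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
Space on $\T^2$&Local well-posedness&Norm inflation\\\hline
$\FL^{s,p}$, $2\le p\le3$&$s\ge-\frac4{3p}$&$s<-\frac4{3p}$\\\hline
$\FL^{s,p}$, $3<p<\infty$&$s>-\frac4{3p}$&$s\le-\frac4{3p}$\\\hline
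$B^{-2/3}_{2,q}$&$1\le q\le3$&$3<q<\infty$\\\hline
\end{tabular}
\vspace{6pt}
\caption{The two-dimensional theorem of \cite{Liu} is the case $p=2$, $s>-\frac23$ of the first row.}\label{table}
\end{table}

\begin{remark}
Choosing $p$ large, we see that Theorem \ref{THM1} applies to all data with
\[
|\ft{u_0}(n)|\les\jb n^{-\alpha}\quad\text{for some }\alpha>0 .
\]
Examples are $\jb\nabla^{-\alpha}$ applied to a finite measure or, almost surely, to white noise. In general such data lie in $H^{s}$ only for $s<\alpha-1$, so the result of \cite{Liu} requires $\alpha>\frac13$. No negative $\alpha$ can be allowed, by Theorem \ref{THM2} with $p$ large and the embedding $\FL^{\alpha,p}\subset\FL^{\alpha,\infty}$.
\end{remark}

\subsection{The resonant cubic interaction}
The quadratic interactions in \eqref{NLS} have the phase
\[
\Phi(n_1,n_2)=|n_1|^2+|n_2|^2+|n_1+n_2|^2,
\]
which vanishes only at the origin. Removing them leaves a cubic term with coefficient $\Phi^{-1}$. Its resonances are the rectangles in $\Z^2$. The threshold comes from rectangles with three large vertices and one small vertex.

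\begin{example}\label{EX}
Let $\ft{u_0}$ be supported on the segments $\{(j,0)\}$ and $\{(0,k)\}$ and on the square $\{(j,k)\}$, where $N\le j,k<2N$. Normalized in $\FL^{s,p}$, the three amplitudes are $N^{-s-1/p}$, $N^{-s-1/p}$ and $N^{-s-2/p}$. Each of the $N^2$ triples $(j,0),(0,k),(j,k)$ forms a rectangle with the origin and has $\Phi\sim N^2$. The zero mode is therefore driven by a force of size $N^{-3s-4/p}$, which is bounded only if $s\ge s_*$. At $s=s_*$, the forces from different scales add up. They are cubic in the data, and this leads to the condition $q\le3$.
\end{example}

To prove Theorem \ref{THM1}, we write $u=z+w+r$. Here $z$ is a free wave, $w$ is an explicit quadratic correction, and $r$ is smoother. One bilinear estimate, with room to spare, controls every term in the equation for $r$ except $\cj z\,\cj w$. That term has to be bounded with no loss at all in the large frequencies. We do this by incidence geometry in $\ell^2$, by counting divisors of Gaussian integers in $\ell^p$ for large $p$, and by interpolation. For Theorem \ref{THM2}, we superpose copies of Example \ref{EX} so that $2\cj z\,\cj w$ converges to a prescribed external force.

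\begin{remark}
The correction $w$ is a normal form in the sense of Shatah \cite{Sh}; see \cite{OS} for its use in negative Sobolev spaces. The weight in Subsection \ref{SS:mod} is modeled on those of \cite{Ki09,Liu}. The resonant sum with a single output frequency was estimated in $\ell^2$ by Liu and Oh \cite{LO}. We use the Strichartz estimate of Herr and Kwak \cite{HK}, and Lemma \ref{LEM:dir} follows their idea of separating the points that lie on rich lines. The lossless Strichartz estimates announced in \cite{Pre} would give a sufficient substitute for Lemma \ref{LEM:l2}, but we do not use them. Excitation of the zero mode through a rectangle was used for the cubic NLS by Carles and Kappeler \cite{CK}.
\end{remark}

\begin{remark}
As in \cite{Liu}, uniqueness is conditional. We do not treat the circle, the smaller spaces with $p<2$, or the borderline case $(s,p)=(0,\infty)$.
\end{remark}

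\section{Notations and function spaces}

\subsection{Notations}
Factors of $2\pi$ are omitted. The numbers $N,M,L,H\ge1$ are dyadic, and $\|\cdot\|_p$ is the $L^p$-norm on the frequency side. Implicit constants may depend on $p,q,s$, on time cutoffs, and on an arbitrarily small $\eps>0$. We fix $2\le p<\infty$, write $p'$ for the dual exponent, and set
\[
\kappa=\frac2p,\quad\theta=\frac\kappa{200},\quad b_0=\frac1{p'}+\theta,\quad
s_z=-\frac{7\kappa}{10},\quad s_w=-\frac{9\kappa}{20},\quad s_r=-\frac\kappa4 .
\]
Thus $s_z<s_*=-\frac23\kappa<s_w<s_r$. We put $E=\hb^{s_*}_{p,3}$. Since $\hb^s_{p,q}\subset\hb^{s'}_{p,q'}$ whenever $s>s'$, we have $\FL^{s_w,p}\subset E\subset\FL^{s_z,p}$. Under \eqref{range} we also have $\hb^s_{p,q}\subset E$.

\subsection{Fourier restriction norm method}
Let $\sigma=\sigma(n,\tau)=\jb{\tau+|n|^2}$ and
\[
\|u\|_{X^{s,b}}=\|\jb n^s\sigma^b\,\ft u\|_{L^p(\Z^2\times\R)} .
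\]
The restriction space on an interval $I$ is denoted by $X^{s,b}(I)$. We use the following linear estimates from \cite[Section 2]{Gr04}; see also \cite{GH}. They are estimates in the time variable, applied to each Fourier mode.

\begin{lemma}\label{LEM:lin}
Let $s\in\R$, and let $I\ni t_0$ be an interval of length at most $1$. Then $X^{s,b_0}(I)\subset C(I;\FL^{s,p})$, and
\[
\Big\|e^{i(t-t_0)\Delta}\phi-i\int_{t_0}^te^{i(t-t')\Delta}F(t')\,dt'\Big\|_{X^{s,b_0}(I)}
\les\|\phi\|_{\FL^{s,p}}+|I|^\theta\|F\|_{X^{s,-\frac1p+2\theta}} .
\]
\end{lemma}

For $G:\Z^3\to\mathbb C$, let $\check G(x,t)=\sum_{n,m}G(n,m)e^{i(n\cdot x+mt)}$ and $\|G\|_{x^{s,b}}=\|\jb n^s\sigma(n,m)^bG\|_{\ell^p(\Z^3)}$. For a Schwartz function $\eta(t)$, we have
\begin{equation}\label{per}
\|\eta\check G\|_{X^{s,b}}\les\|G\|_{x^{s,b}},\qquad\text{and the reverse bound holds if $G\ge0$ and $\ft\eta>0$.}
\end{equation}
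Indeed, the Fourier transform of $\eta\check G$ is $\sum_mG(n,m)\ft\eta(\tau-m)$, and $\sigma(n,\tau)$ and $\sigma(n,m)$ agree up to a factor $O(\jb{\tau-m})$. Schur's test gives the first bound. For the second, keep only the $m$th term when $\tau\in[m,m+1]$.

We need three further known results. Herr and Kwak \cite[Theorem 1.1]{HK} proved that
\begin{equation}\label{HK}
\|e^{it\Delta}\phi\|_{L^4(\T^3)}\les(\log K)^{1/4}\|\phi\|_{L^2}\qquad\text{if }\#\operatorname{supp}\ft\phi\le K,\ K\ge2 .
\end{equation}
Bourgain's estimate \cite{Bou} states that
\begin{equation}\label{L4}
\|u\|_{L^4(\T^2\times\R)}\les M^\eps L^{1/2}\|u\|_{L^2(\T^2\times\R)}\qquad\text{if }\jb n\le M,\ \sigma\le L\text{ on }\operatorname{supp}\ft u .
\end{equation}
By the Szemer\'edi--Trotter theorem \cite{ST}, the number of incidences between $a$ points and $a'$ lines in $\R^2$ is
\begin{equation}\label{ST}
O\big((aa')^{2/3}+a+a'\big).
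\end{equation}

\subsection{Modified function spaces and the normal form}\label{SS:mod}
We define
\[
\|u\|_{W^s}=\big\|(\jb n^2+\sigma)^{s/2}\sigma^{1/p'}\ft u\big\|_{L^p(\Z^2\times\R)} .
\]
For $s\le0$ we have $X^{s,1/p'}\subset W^s$. In particular, $\|\eta e^{it\Delta}\phi\|_{W^s}\les\|\phi\|_{\FL^{s,p}}$. Next, let
\[
\B(f,g)=-\sum_{(n_1,n_2)\ne(0,0)}\frac{\cj{\ft f(n_1)\ft g(n_2)}}{\Phi(n_1,n_2)}e^{-i(n_1+n_2)\cdot x}.
\]
This operator is symmetric and real bilinear. For a smooth free wave $z=e^{it\Delta}\phi$, it satisfies
\begin{equation}\label{NF}
(i\partial_t+\Delta)\B(z,z)=\cj z^2-\cj{\ft\phi(0)}^{\,2}.
\end{equation}

\begin{lemma}\label{LEM:B}
The operator $\B$ is bounded from $\FL^{s_z,p}\times\FL^{s_z,p}$ to $\FL^{s_w,p}$, and from $\FL^{s_w,p}\times\FL^{s_z,p}$ to $\FL^{s_r,p}$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ have norm one in $\FL^{s_1,p}$ and $\FL^{s_2,p}$, where $s_1,s_2\le0$ and $s_1+s_2>-2\kappa$. By H\"older's inequality, the terms with $\Phi\sim N^2$ contribute $O(N^{-2}N^{-s_1-s_2}N^{2-2\kappa})$ to the $n$th Fourier coefficient of $\B(f,g)$. Only $N\gtrsim\jb n$ occurs, so this coefficient is $O(\jb n^{-2\kappa-s_1-s_2})$. Hence $\B(f,g)\in\FL^{s,p}$ for $s<\kappa+s_1+s_2$. This covers both cases.
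\end{proof}

\section{Multilinear estimates}

\subsection{Bilinear estimate}

\begin{proposition}\label{PROP:bi}
If $s_1,s_2\le0$ and $s_1+s_2\ge-\frac{19}{20}\kappa$, then
\[
\|\cj{u_1}\,\cj{u_2}\|_{X^{0,-\frac1p+3\theta}}\les\|u_1\|_{W^{s_1}}\|u_2\|_{W^{s_2}} .
\]
\end{proposition}

\begin{proof}
By duality, it suffices to estimate
\[
\mathcal I=\sum_{n_0+n_1+n_2=0}\ \iint_{\tau_0+\tau_1+\tau_2=0}|h(n_0,\tau_0)\,\ft{u_1}(n_1,\tau_1)\,\ft{u_2}(n_2,\tau_2)|
\]
when $\|\sigma^{1/p-3\theta}h\|_{p'}\le1$. Restrict the three functions to $\sigma(n_j,\tau_j)\sim L_j$, and let $L=\max L_j$. Since $\sum_j(\tau_j+|n_j|^2)=\sum_j|n_j|^2$, we may also restrict them to $\jb{n_j}^2\les L$. We claim that, for functions with these supports and all $2\le p\le\infty$,
\begin{equation}\label{dy}
\mathcal I\les L^{-1/p+\eps}L_0^{1/p}(L_1L_2)^{1/p'}\|h\|_{p'}\|\ft{u_1}\|_p\|\ft{u_2}\|_p .
\end{equation}

For $p=2$, use Plancherel's theorem, put the factor with the largest modulation in $L^2$, and apply \eqref{L4} to the other two.

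For $p=\infty$, fix $(n_0,\tau_0)$. The integer $|n_1|^2+|n_2|^2=\frac12(|2n_1+n_0|^2+|n_0|^2)$ lies within $O(\max(L_1,L_2))$ of $\tau_0$. By the divisor bound for sums of two squares, each value is taken by $O(L^\eps)$ points $n_1$. For each $n_1$, the variable $\tau_1$ ranges over a set of measure $O(\min(L_1,L_2))$. The total measure is $O(L^\eps L_1L_2)$, as required. Multilinear interpolation gives \eqref{dy} in general.

The right side of \eqref{dy} is at most a constant times
\[
L^{-\frac1p+\eps+3\theta+\frac{19}{40}\kappa}\|u_1\|_{W^{s_1}}\|u_2\|_{W^{s_2}}
=L^{-\frac\kappa{100}+\eps}\|u_1\|_{W^{s_1}}\|u_2\|_{W^{s_2}} .
\]
This is summable in $L_0,L_1,L_2$.
\end{proof}

Since $P_{\le N}u\to u$ in $W^s$, the product in Proposition \ref{PROP:bi} is the limit of the truncated products. In particular, it is local in time. We record two consequences.

\begin{lemma}\label{LEM:sm}
Let $\gamma=\frac{19}{40}\kappa$ and $s\ge-\gamma$. Then
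$\|\cj{u_1}\,\cj{u_2}\|_{X^{s+\gamma,-\frac1p+3\theta}}\les\|u_1\|_{X^{s,b_0}}\|u_2\|_{X^{s,b_0}}$.
\end{lemma}

\begin{proof}
Use $\jb{n_1+n_2}^{s+\gamma}\les\jb{n_1}^{s+\gamma}+\jb{n_2}^{s+\gamma}$ and Proposition \ref{PROP:bi} with $s_1=s_2=-\gamma$.
\end{proof}

\begin{lemma}\label{LEM:w}
If $z_j=e^{it\Delta}\phi_j$ and $\eta$ is a Schwartz function, then
\[
\|\eta\B(z_1,z_2)\|_{W^{s_w}}\les\|\phi_1\|_{\FL^{s_z,p}}\|\phi_2\|_{\FL^{s_z,p}} .
\]
\end{lemma}

\begin{proof}
Let $n=-n_1-n_2$ and $\lambda=\tau-|n_1|^2-|n_2|^2$. Then $\tau+|n|^2=\Phi+\lambda$, so $\sigma$ and $\Phi$ agree up to a factor $O(\jb\lambda)$. Also $\Phi\gtrsim\jb{n_1}\jb{n_2}$. Hence
\[
(\jb n^2+\sigma)^{s_w/2}\sigma^{1/p'}\Phi^{-1}|\ft\eta(\lambda)|\les\sigma^{-1/p}\jb{n_1}^{s_w/2}\jb{n_2}^{s_w/2}\jb\lambda^{-4}.
\]
It follows that $\|\eta\B(z_1,z_2)\|_{W^{s_w}}\les\|\cj{Z_1}\,\cj{Z_2}\|_{X^{0,-1/p}}$, where $\ft{Z_j}=\jb n^{s_w/2}|\ft{\phi_j}(n)|\sigma^{-4}$. Apply Proposition \ref{PROP:bi} with $s_1=s_2=s_z-\frac12s_w=-\frac{19}{40}\kappa$.
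\end{proof}

\subsection{The resonant sum in $\ell^2$}
Write $\wt n=(n,-|n|^2)\in\Z^3$. For $\xi=(n,m)\in\Z^3$, let $\mu=\mu(\xi)=\frac12(m+|n|^2)$. For nonnegative functions $f_1,f_2,f_3$ on $\Z^2$, define
\begin{equation}\label{Lam}
\begin{split}
\Lambda_\xi=\Lambda_\xi(f_1,f_2,f_3)&=\sum_{\wt n_1+\wt n_2-\wt n_3=\xi}f_1(n_1)f_2(n_2)f_3(n_3)\\
&=\sum_{k\cdot l=\mu}f_1(n+k)f_2(n+l)f_3(n+k+l).
\end{split}
\end{equation}
In the next estimate, the loss depends only on the number of output frequencies.

\begin{lemma}\label{LEM:l2}
Let $g\ge0$ be supported on at most $K$ points of $\Z^3$, where $K\ge2$. Then
\[
\sum_\xi g(\xi)\Lambda_\xi\les(\log K)^{3/4}\|\check g\|_{L^4(\T^3)}\|f_1\|_2\|f_2\|_2\|f_3\|_2 .
\]
\end{lemma}

We first prove two auxiliary lemmas. Suppose that any two of the sets $\Gamma_1,\dots,\Gamma_K\subset\R^2$ share at most two points. A point lying in $j$ of them satisfies $j\le1+\binom j2$, so
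\begin{equation}\label{curves}
\sum_{i=1}^K\|f\|_{\ell^2(\Gamma_i)}^2\le\|f\|_2^2+K^2\|f\|_\infty^2 .
\end{equation}

\begin{lemma}\label{LEM:Q}
Let $Q_\pm(\zeta)=\sum_{\wt n_1\pm\wt n_2=\zeta}f_1(n_1)f_2(n_2)$. If $\Sigma\subset\Z^3$ has at most $K\ge2$ points, then $\|Q_\pm\|_{\ell^2(\Sigma)}\les(\log K)^{1/2}\|f_1\|_2\|f_2\|_2$.
\end{lemma}

\begin{proof}
Assume $\|f_j\|_2\le1$, and split each $f_j$ at height $1/K$. The upper parts are supported on at most $K^2$ points, so their interaction is controlled by \eqref{HK}. By symmetry, it remains to treat the case $\|f_1\|_\infty\le1/K$. Write $\zeta=(k,m)$.

For $Q_+$, the point $n_1$ lies on $\Gamma_\zeta=\{y:|y|^2+|k-y|^2=-m\}$, a possibly degenerate circle centered at $k/2$. Two such sets share at most two points. Since $Q_+(\zeta)\le\|f_1\|_{\ell^2(\Gamma_\zeta)}$, the claim follows from \eqref{curves}.

For $Q_-$, the case $k=0$ forces $m=0$ and contributes at most $1$. If $k\ne0$, then $n_1$ lies on a line $\Gamma_\zeta$ orthogonal to $k$, and $n_2\in\Gamma_\zeta-k$. The points $\zeta$ that give the same line $\Gamma$ have distinct $k$, all orthogonal to $\Gamma$. The lines $\Gamma-k$ are therefore disjoint, and the sum of $Q_-(\zeta)^2$ over these $\zeta$ is at most $\|f_1\|^2_{\ell^2(\Gamma)}$. We conclude by \eqref{curves}.
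\end{proof}

A \emph{direction} is a line $\omega\subset\R^2$ through the origin. For $f\ge0$, set
\[
\|f\|_\omega=\sup_{F,G}\sum_{n\in\Z^2}f(n)F(n+\omega)G(n+\omega^\perp).
\]
Here $F$ and $G$ are nonnegative functions on the lines parallel to $\omega$ and $\omega^\perp$, respectively, with $\ell^2$-norms at most one. A point is determined by its two lines, so $\|f\|_\omega\le\|f\|_2$.

\begin{lemma}\label{LEM:dir}
There is $c_0\in(0,1]$ with the following property. If $0<\lambda\le1$, $\|f\|_2\le1$ and $\|f\|_\infty\le c_0\lambda^3$, then $\|f\|_\omega>2\lambda$ for at most $O(\lambda^{-8})$ directions $\omega$.
\end{lemma}

\begin{proof}
For a line $\Gamma$, let $\nu(\Gamma)=\|f\|^2_{\ell^2(\Gamma)}$. Call a pair $(n,\Gamma)$ \emph{heavy} if $n\in\Gamma$ and $\nu(\Gamma)>\lambda f(n)>0$. Given $\omega$, let $f'$ be the restriction of $f$ to the points $n$ for which neither $(n,n+\omega)$ nor $(n,n+\omega^\perp)$ is heavy. On the support of $f'$,
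\[
f(n)\le\lambda\,\frac{f(n)^2}{\sqrt{\nu(n+\omega)\,\nu(n+\omega^\perp)}} .
\]
The Cauchy--Schwarz inequality then gives $\|f'\|_\omega\le\lambda$. Thus $\|f\|_\omega>2\lambda$ implies $\|f-f'\|_2>\lambda$.

Take $m$ such directions, and let $\cL$ be the family of lines parallel or orthogonal to one of them. Each line arises from at most two directions. Hence
\[
m\lambda^2\le2\sum_{(n,\Gamma)\text{ heavy},\ \Gamma\in\cL}f(n)^2,\qquad\sum_{\Gamma\in\cL}\nu(\Gamma)\le2m .
\]
Let $A_j=\{2^{-j-1}<f\le2^{-j}\}$ and $\cL_j=\{\Gamma\in\cL:\nu(\Gamma)>\lambda2^{-j-1}\}$. Put $\alpha_j=4^{-j}\#A_j$ and $\beta_j=2^{-j}\#\cL_j$. Then $\sum\alpha_j\le4$ and $\sum\beta_j\le8m/\lambda$. A heavy pair with $n\in A_j$ is an incidence between $A_j$ and $\cL_j$. By \eqref{ST} and H\"older's inequality,
\[
m\lambda^2\les\sum_{j:A_j\ne\emptyset}\big((\alpha_j\beta_j)^{2/3}+\alpha_j+2^{-j}\beta_j\big)
\les(m/\lambda)^{2/3}+1+\|f\|_\infty m/\lambda .
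\]
For small $c_0$ the last term is absorbed on the left, and we obtain $m\les\lambda^{-8}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:l2}]
Assume $\|f_j\|_2\le1$, and split each $f_j$ at height $\delta=c_0K^{-5}$. The upper parts are supported on $O(K^{10})$ points. Note that $\|g\|_2\les\|\check g\|_{L^4}$. There are three cases.

\smallskip\noindent
\textbf{Case 1:} one of the $f_j$ is supported on $O(K^{10})$ points.

If it is $f_3$, the sum equals $\sum_\zeta Q_+(\zeta)h(\zeta)$ with $h(\zeta)=\sum_{n_3}f_3(n_3)g(\zeta-\wt n_3)$. The function $h$ is supported on $O(K^{11})$ points. Plancherel's theorem and \eqref{HK} give $\|h\|_2\les(\log K)^{1/4}\|\check g\|_{L^4}$, and Lemma \ref{LEM:Q} finishes the estimate. If it is $f_1$, we use instead $Q_-$ for the pair $(f_2,f_3)$ and $h(\zeta)=\sum_{n_1}f_1(n_1)g(\zeta+\wt n_1)$. The case of $f_2$ is symmetric.

\smallskip\noindent
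\textbf{Case 2:} $\|f_j\|_\infty\le\delta$ for all $j$, and $\mu(\xi)\ne0$.

Any two of $k$, $l$ and $y=k+l$ determine the third, and $k,l\ne0$. The line $\{l:k\cdot l=\mu\}$ determines $k$. The line $\{y:k\cdot y=\mu+|k|^2\}$ arises from at most two values of $k$, and the same holds with $l$ in place of $k$. By \eqref{ST}, for finite sets $A_1,A_2,A_3$ and any $a\ne b$,
\[
\Lambda_\xi(\ind_{A_1},\ind_{A_2},\ind_{A_3})\les(\#A_a\,\#A_b)^{2/3}+\#A_a+\#A_b .
\]
Decompose the $f_j$ into dyadic level sets. At height $2^{-i}\les\delta$, each level set has at most $4^i\alpha_i$ points, where $\sum\alpha_i\les1$. Apply the last bound to the two highest of the three levels. This gives
\begin{align*}
\Lambda_\xi&\les\sum_{i\le i'\le i'',\ 2^{-i}\les\delta}2^{-i-i'-i''}\big(4^{2(i+i')/3}+4^i+4^{i'}\alpha_{i'}\big)\\
&\les\sum_{i\le i',\ 2^{-i}\les\delta}\big(2^{(i-2i')/3}+2^{i-2i'}+2^{-i}\alpha_{i'}\big)\les\delta^{1/3}.
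\end{align*}
The contribution of this case is $O(K^{1/2}\delta^{1/3}\|g\|_2)=O(\|g\|_2)$.

\smallskip\noindent
\textbf{Case 3:} $\|f_j\|_\infty\le\delta$ for all $j$, and $\mu(\xi)=0$.

Here $\xi=\wt n$. Let $g_0(n)=g(\wt n)$ and $S=\operatorname{supp}g_0$. The terms with $k=0$ or $l=0$ contribute $O(\|g\|_2)$ by the Cauchy--Schwarz inequality. In the other terms, $k\in\omega\setminus\{0\}$ and $l\in\omega^\perp\setminus\{0\}$ for a unique direction $\omega$. Let $\lambda=K^{-1/2}$ and $\Omega=\{\omega:\|f_3\|_\omega>2\lambda\}$. By Lemma \ref{LEM:dir}, $\#\Omega\les K^4$.

For fixed $n$, the directions outside $\Omega$ contribute to $\Lambda_{\wt n}$ at most
\[
2\lambda\sum_\omega\|f_1\|_{\ell^2((n+\omega)\setminus\{n\})}\|f_2\|_{\ell^2((n+\omega^\perp)\setminus\{n\})}\le2\lambda .
\]
Summing against $g_0$ gives at most $2\|g\|_2$.

Now fix $\omega\in\Omega$. Each of the two diagonals $(n,n_3)$ and $(n_1,n_2)$ determines the rectangle. By the Cauchy--Schwarz inequality, the total contribution of $\omega$ is at most
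\[
\|g_0\|_2\|f_3\|_2\|f_1\|_{\ell^2(S+\omega)}\|f_2\|_{\ell^2(S+\omega^\perp)} .
\]
As $\omega$ ranges over $\Omega$, the sets $S+\omega$ consist of $O(K^5)$ distinct lines in total. Thus \eqref{curves} gives $\sum_{\omega\in\Omega}\|f_1\|^2_{\ell^2(S+\omega)}\les1$, and likewise for $f_2$. The sum over $\Omega$ is therefore $O(\|g\|_2)$.
\end{proof}

\subsection{The resonant sum in $\ell^p$}
In the next two lemmas, $f_1,f_2,f_3$ are supported in $\{|n|\les N\}$. Then $|k|,|l|\les N$ in \eqref{Lam}.

\begin{lemma}\label{LEM:pt}
For $4\le a<\infty$, we have
$\Lambda_\xi\les_a\log(2+|\mu|)\,N^{2-4/a}\prod_j\|f_j\|_a$.
\end{lemma}

\begin{proof}
We identify $\Z^2$ with $\Z[i]$, and call $v\in\Z^2$ primitive if its coordinates are coprime.

Suppose that $\mu\ne0$. If $k\cdot l=\mu$, then $k=dv$ with $v$ primitive and $d$ a positive divisor of $\mu$. Given $k$, there are $O(N/|v|)$ choices of $l$. The number of terms in \eqref{Lam} is thus at most a constant times
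\[
\sum_{d\mid\mu}\ \sum_{0<|v|\les N/d}\frac N{|v|}\les N^2\sum_{d\mid\mu}\frac1d\les N^2\log(2+|\mu|).
\]
This is the claim for $a=\infty$. Lemma \ref{LEM:l2}, with $g$ supported at one point, gives the claim for $a=2$. We interpolate between the two.

Suppose that $\mu=0$. The terms with $k=0$ or $l=0$ are bounded by H\"older's inequality. In the remaining terms, $k=j_1v$ and $l=ij_2v$ with $v$ primitive and $j_1,j_2$ integers, $j_1>0$. Let $\mathcal T_H$ be the set of such pairs $(k,l)$ with $|v|\sim H$, where $H\les N$. Then $\#\mathcal T_H\les N^2$, and each $k$ and each $l$ occurs in $O(N/H)$ pairs. Each $y\ne0$ equals $k+l$ for at most $D(y)$ pairs, where $D(y)$ counts the Gaussian divisors $v$ of $y$ with $|v|\sim H$. Counting the common multiples of two divisors, we find
\[
\sum_{0<|y|\les N}D(y)^2\les N^2\sum_{|v|,|v'|\sim H}\frac{|\gcd(v,v')|^2}{H^4}
\les N^2\sum_{0<|e|\les H}\frac1{|e|^2}\les N^2\log(2H).
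\]
Apply H\"older's inequality on $\mathcal T_H$, with exponents $a$, $a$ and $a/2$ for $f_1$, $f_2$ and $f_3$. The contribution of $\mathcal T_H$ is at most a constant times
\[
N^{2-\frac8a}\Big(\frac NH\Big)^{\frac2a}\|f_1\|_a\|f_2\|_a\Big(\sum_{0<|y|\les N}f_3(n+y)^{\frac a2}D(y)\Big)^{\frac2a}
\les N^{2-\frac4a}\Big(\frac{\log(2H)}{H^2}\Big)^{\frac1a}\prod_j\|f_j\|_a .
\]
This is summable in $H$.
\end{proof}

\begin{lemma}\label{LEM:lp}
We have $\|\Lambda\|_{x^{-\kappa/5,-\frac1p+3\theta}}\les N^{2-2\kappa}\prod_j\|f_j\|_p$.
\end{lemma}

\begin{proof}
Let $S=\{(n,m)\in\Z^3:\jb n\le M,\ \sigma(n,m)\le L\}$, so that $\#S\les M^2L$. Let $g$ be supported in $S$. The Hausdorff--Young inequality gives $\|\check g\|_{L^4}\les M^{1/2}L^{1/4}\|g\|_2$. Applying \eqref{HK} for each value of $m+|n|^2$ gives $\|\check g\|_{L^4}\les M^\eps L^{1/2}\|g\|_2$. We take the geometric mean with weights $\frac14$ and $\frac34$. Lemma \ref{LEM:l2} and duality then yield
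\[
\|\Lambda\|_{\ell^2(S)}\les(ML)^\eps M^{1/8}L^{7/16}\prod_j\|f_j\|_2 .
\]
For sufficiently large $a>p$, Lemma \ref{LEM:pt} yields
\[
\|\Lambda\|_{\ell^a(S)}\les(ML)^\eps N^{2-4/a}\prod_j\|f_j\|_a .
\]
When we interpolate to the exponent $p$, the first bound receives a weight of at most $\kappa$. Hence
\[
\|\Lambda\|_{\ell^p(S)}\les(ML)^{\eps}M^{\kappa/8}L^{7\kappa/16}N^{2-2\kappa}\prod_j\|f_j\|_p .
\]
Since $\frac\kappa8<\frac\kappa5$ and $\frac7{16}\kappa<\frac1p-3\theta$, we can sum in $M$ and $L$.
\end{proof}

\subsection{The cubic estimate}
If $z_j=e^{it\Delta}\phi_j$, then $\cj{\B(z_1,z_2)}\,\cj{z_3}=-\check G$, where
\begin{equation}\label{G}
G(\xi)=\sum_{\substack{\wt n_1+\wt n_2-\wt n_3=\xi\\(n_1,n_2)\ne(0,0)}}\frac{\ft{\phi_1}(n_1)\ft{\phi_2}(n_2)\cj{\ft{\phi_3}(n_3)}}{\Phi(n_1,n_2)} .
\end{equation}

\begin{proposition}\label{PROP:cubic}
For $\phi_j\in E$, the sum \eqref{G} converges absolutely, and
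\[
\|G\|_{x^{-\kappa/5,-\frac1p+3\theta}}\les\|\phi_1\|_E\|\phi_2\|_E\|\phi_3\|_E .
\]
\end{proposition}

\begin{proof}
By monotone convergence, we may assume that the $\ft{\phi_j}$ are nonnegative and finitely supported.

Consider first the terms with $|n_3|>2|n_1+n_2|$. The output frequency then satisfies $\jb n\sim\jb{n_3}$. By \eqref{per} with a Gaussian $\eta$, their contribution is at most a constant times
\[
\big\|\cj{\eta\B(z_1,z_2)}\cdot\cj{\eta\jb\nabla^{-\kappa/5}z_3}\big\|_{X^{0,-\frac1p+3\theta}} .
\]
Since $s_w+(s_z+\frac\kappa5)=-\frac{19}{20}\kappa$, Proposition \ref{PROP:bi} and Lemma \ref{LEM:w} bound this by $\prod_j\|\phi_j\|_{\FL^{s_z,p}}$.

In the other terms, $\Phi\sim N^2$ implies $|n_j|\le CN$ for $j=1,2,3$. Let $a_{j,N}=N^{s_*}\|\ft{\phi_j}\|_{\ell^p(|n|\le CN)}$. Since $s_*<0$, Young's inequality gives $\|a_{j,N}\|_{\ell^3_N}\les\|\phi_j\|_E$. By Lemma \ref{LEM:lp}, these terms contribute at most a constant times
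\[
\sum_NN^{-2}N^{2-2\kappa}N^{-3s_*}a_{1,N}a_{2,N}a_{3,N}=\sum_Na_{1,N}a_{2,N}a_{3,N}\les\prod_j\|\phi_j\|_E .\qedhere
\]
\end{proof}

\section{Local well-posedness of the quadratic NLS}

From now on, $\eta$ is a smooth compactly supported function equal to $1$ on $[-1,1]$. We write $X=X^{s_r,b_0}$ and $\cN=X^{s_r,-\frac1p+2\theta}$.

\subsection{The equation for the remainder}

\begin{lemma}\label{LEM:r}
For every $A\ge1$ there is $T_0\in(0,1]$ with the following property. Suppose that $\|V\|_{W^{s_z}}$, $\|F\|_\cN$ and $\|r_0\|_{\FL^{s_r,p}}$ are at most $A$, and that $I\ni t_0$ is an interval of length at most $T_0$. Then
\begin{equation}\label{req}
(i\partial_t+\Delta)r=F+2\cj V\cj r+\cj r^2,\qquad r(t_0)=r_0,
\end{equation}
has a unique solution in $X(I)$. It is Lipschitz in $(V,F,r_0)$, and $\|r\|_{X(I)}\les\|r_0\|_{\FL^{s_r,p}}+\|F\|_\cN$.
\end{lemma}

\begin{proof}
We have $X\subset W^{s_r}$ and $s_z+s_r=-\frac{19}{20}\kappa$. Proposition \ref{PROP:bi} therefore gives
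\[
\|\cj V\cj r\|_\cN\les\|V\|_{W^{s_z}}\|r\|_X,\qquad\|\cj r\,\cj{r'}\|_\cN\les\|r\|_X\|r'\|_X .
\]
By Lemma \ref{LEM:lin}, the Duhamel map is a contraction on a ball of radius $CA$ in $X(I)$ once $T_0^\theta A$ is small. The bound and the Lipschitz dependence follow from the same estimates. For uniqueness in all of $X(I)$, apply the difference estimate on successive subintervals whose length is small in terms of the norms of the two solutions.
\end{proof}

We will also use the following fact.
\begin{equation}\label{smooth}
\text{A solution of \eqref{NLS} in $X^{s,b_0}(I)$, $s\ge-\tfrac{19}{40}\kappa$, with smooth data is smooth on $I$.}
\end{equation}
Indeed, Lemmas \ref{LEM:sm} and \ref{LEM:lin} raise $s$ by $\frac{19}{40}\kappa$ on the same interval, and this step can be repeated. Smoothness in time then follows from the equation.

\subsection{Proof of Theorem \ref{THM1}}\label{SS:LWP}
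There are two cases.

\smallskip\noindent
\textbf{Case 1:} $s<s_w$.

Here $\FL^{s_w,p}\subset\hb^s_{p,q}\subset E$. Given $u_0$, set
\[
\phi=u_0-\B(u_0,u_0),\qquad z=e^{it\Delta}\phi,\qquad w=\B(z,z).
\]
By Lemma \ref{LEM:B}, we have $u_0-\phi\in\FL^{s_w,p}$. Hence $\phi\in\hb^s_{p,q}$ and $w\in C(\R;\FL^{s_w,p})$. The same lemma gives
\[
r_0:=u_0-z(0)-w(0)=\B(u_0-\phi,u_0+\phi)\in\FL^{s_r,p}.
\]
We look for a solution in the class
\begin{equation}\label{class}
u=z+w+r,\qquad r\in X([-T,T]).
\end{equation}

For any such $u$, the squares $(\cj{P_{\le N}u})^2$ converge. For the term $\cj z^2$, this follows from \eqref{NF} applied to $P_{\le N}z$ and from Lemma \ref{LEM:B}. For $\cj z\,\cj w$, it follows from Proposition \ref{PROP:cubic} and dominated convergence. For all other terms, it follows from Proposition \ref{PROP:bi} and Lemma \ref{LEM:w}. Consequently, $u$ solves \eqref{NLS} if and only if $r$ solves \eqref{req} with $t_0=0$ and
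\[
V=\eta(z+w),\qquad F=\eta\,\cj{\ft\phi(0)}^{\,2}+2\eta\,\cj z\,\cj w+(\eta\cj w)^2 .
\]

Lemma \ref{LEM:w} gives $V\in W^{s_z}$. The second term of $F$ lies in $\cN$ by Proposition \ref{PROP:cubic} and \eqref{per}. The third lies in $\cN$ by Proposition \ref{PROP:bi}, since $2s_w\ge-\frac{19}{20}\kappa$. All these bounds are multilinear, so $(V,F,r_0)$ is a bounded Lipschitz function of $u_0$ on every ball of $\hb^s_{p,q}$.

Lemma \ref{LEM:r} now gives $T=T(R)$ and a unique solution in the class \eqref{class}. Each of $z$, $w$ and $r$ belongs to $C([-T,T];\hb^s_{p,q})$ and is Lipschitz in $u_0$. If $u_0$ is smooth, then so are $z$ and $w$. In that case $u\in X([-T,T])$, and $u$ is smooth by \eqref{smooth}.

\smallskip\noindent
\textbf{Case 2:} $s\ge s_w$.

Let $s'=s-\frac\kappa{100}>-\frac{19}{40}\kappa$, so that $u_0\in\FL^{s',p}$. Lemmas \ref{LEM:sm} and \ref{LEM:lin} give, by contraction, a unique solution in $X^{s',b_0}([-T,T])$ with $T=T(R)$. They also show that $u-e^{it\Delta}u_0$ is a Lipschitz function of $u_0$ with values in
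\[
C([-T,T];\FL^{s'+\frac{19}{40}\kappa,p})\subset C([-T,T];\hb^s_{p,q}).
\]
Smoothness for smooth data follows from \eqref{smooth}. This proves Theorem \ref{THM1}.\qed

\smallskip
Smooth functions are dense in $\hb^s_{p,q}$. The solution is therefore the limit of the classical solutions with data $P_{\le N}u_0$, and it does not depend on the choice of $(s,p,q)$.

\section{Ill-posedness of the quadratic NLS}

In this section we assume that \eqref{range} fails. Thus $s<s_*$, or $s=s_*$ and $q>3$.

\subsection{Generating an external force}

\begin{lemma}\label{LEM:force}
Let $f$ be a trigonometric polynomial. There are trigonometric polynomials $\phi_J$ of mean zero such that, as $J\to\infty$,
\begin{enumerate}
\item[(i)] $\phi_J\to0$ in $\hb^s_{p,q}$ and in $\FL^{s_z,p}$;
\item[(ii)] $\eta\,(2\cj{z_J}\,\cj{w_J}-e^{it\Delta}f)\to0$ in $\cN$, where $z_J=e^{it\Delta}\phi_J$ and $w_J=\B(z_J,z_J)$.
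\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\operatorname{supp}\ft f$, and let $J$ be large. Choose a set $\mathcal D_J$ of $J\cdot\#\Sigma$ distinct powers of $4$, all at least $J$. Assign a point $\nu_N\in\Sigma$ to each $N\in\mathcal D_J$ so that every point of $\Sigma$ is used exactly $J$ times. With $I_N=\Z\cap[N,2N)$, put
\[
A^1_N=\nu_N+I_N\times\{0\},\qquad A^2_N=\nu_N+\{0\}\times I_N,\qquad A^3_N=\nu_N+I_N\times I_N .
\]
These sets are disjoint and do not contain the origin. Let
\[
\Theta_N=\sum_{n_1\in A^1_N,\ n_2\in A_N^2}\Phi(n_1,n_2)^{-1}\sim1,\qquad c_N=-\frac{\ft f(\nu_N)}{4\Theta_N},
\]
and define
\[
\ft{\phi_J}=J^{-1/3}\sum_{N\in\mathcal D_J}\Big(N^{\frac1{3p}}\big(\ind_{A^1_N}+\ind_{A^2_N}\big)+\cj{c_N}\,N^{-\frac2{3p}}\ind_{A^3_N}\Big).
\]
The $N$th summand has $\ell^p$-norm $O(N^{-s_*})$, where constants may now depend on $f$. Hence, for any $s'$ and $q'$,
\[
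\|\phi_J\|_{\hb^{s'}_{p,q'}}\les J^{-1/3}\Big(\sum_{N\in\mathcal D_J}N^{(s'-s_*)q'}\Big)^{1/q'}.
\]
This proves (i). It also shows that $\phi_J$ is bounded in $E$.

Write $2\cj{z_J}\,\cj{w_J}=\check G_J$. Then $G_J$ is $-2$ times the sum \eqref{G} with all three functions equal to $\phi_J$. We compute the limit of $G_J(\xi)$ for fixed $\xi=(n,m)$.

Each coordinate of a point in $\operatorname{supp}\ft{\phi_J}$ is either bounded, or large, positive and comparable to the length of the point. If $n_1$ and $n_2$ have a large coordinate in the same position, then $(n_1-n)\cdot(n_2-n)\gtrsim|n_1||n_2|$. For large $J$, this contradicts the condition $(n_1-n)\cdot(n_2-n)=\mu$ in \eqref{Lam}. Thus, up to order, $n_1\in A^1_N$ and $n_2\in A^2_{N'}$. The point $n_3=n_1+n_2-n$ then has two large coordinates. Since the scales are powers of $4$, this forces $N=N'$ and $n_3\in A^3_N$.

Write $n_1=\nu_N+(j_1,0)$, $n_2=\nu_N+(0,j_2)$ and $e=(e_1,e_2)=\nu_N-n$. The resonance condition becomes
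\[
j_1e_1+j_2e_2+|e|^2=\mu .
\]
If $e\ne0$, it has at most $N$ solutions, which contribute $O(J^{-1}N^{-1})$ in total. If $e=0$ and $\mu\ne0$, it has none. If $e=0$ and $\mu=0$, every pair $(j_1,j_2)$ is a solution and gives $n_3\in A^3_N$. Counting both orders, the contribution is then $-4J^{-1}c_N\Theta_N=J^{-1}\ft f(n)$. Summing over $N$, we obtain
\[
G_J(n,m)\longrightarrow\ft f(n)\ind_{\{m=-|n|^2\}} .
\]

By Proposition \ref{PROP:cubic}, $G_J$ is bounded in $x^{-\kappa/5,-\frac1p+3\theta}$. The weight of $x^{s_r,-\frac1p+2\theta}$, divided by the weight of that space, tends to zero at infinity in $\Z^3$. The convergence therefore holds in $x^{s_r,-\frac1p+2\theta}$, and (ii) follows from \eqref{per}.
\end{proof}

\subsection{Proof of Theorem \ref{THM2}}
By density, we may assume that $u_0$ and $u_1$ are trigonometric polynomials. For $0<T\le1$, let $f=i(u_1-u_0)/T$, and consider the forced problem
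\[
(i\partial_t+\Delta)U=\cj U^2+e^{it\Delta}f,\qquad U(0)=u_0 .
\]
Its integral form is
\[
U(t)=e^{it\Delta}\Big(u_0+\frac tT(u_1-u_0)\Big)-i\int_0^te^{i(t-t')\Delta}\cj U^2(t')\,dt' .
\]
The first term is bounded in the algebra $H^2$ on $[0,T]$, uniformly in $T$. For small $T$, a contraction in $C([0,T];H^2)$ gives a solution, which is smooth and satisfies $\|U(T)-u_1\|_{H^2}\les T$. Since $H^2\subset\hb^s_{p,q}$, we have $\|U(T)-u_1\|_{\hb^s_{p,q}}<\eps/2$ for all small $T$. Fix such a $T$, and extend $U$ to a smooth function with compact support in time.

Take $z_J$ and $w_J$ from Lemma \ref{LEM:force}. By \eqref{NF}, the function $u_J=U+z_J+w_J+r_J$ solves the equation in \eqref{NLS} on $[0,T]$ if $r_J$ solves \eqref{req} with $t_0=0$, $r_0=0$ and
\begin{align*}
V_J&=U+\eta(z_J+w_J),\\
F_J&=\eta\,(2\cj{z_J}\,\cj{w_J}-e^{it\Delta}f)+(\eta\cj{w_J})^2+2\cj U\,\eta(\cj{z_J}+\cj{w_J}).
\end{align*}
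By Lemma \ref{LEM:force}(i) and Lemma \ref{LEM:w}, $\eta z_J\to0$ in $W^{s_z}$ and $\eta w_J\to0$ in $W^{s_w}$. Hence $V_J$ is bounded in $W^{s_z}$. Moreover, $F_J\to0$ in $\cN$ by Lemma \ref{LEM:force}(ii) and Proposition \ref{PROP:bi}.

We apply Lemma \ref{LEM:r} on consecutive intervals, whose number does not depend on $J$. For large $J$, it yields a solution $r_J$ on all of $[0,T]$, and $r_J\to0$ in $C([0,T];\FL^{s_r,p})$. Applying \eqref{smooth} on each of these intervals in turn shows that $u_J$ is smooth. Finally, $z_J\to0$ in $C([0,T];\hb^s_{p,q})$, and $w_J\to0$ in $C([0,T];\FL^{s_w,p})$ by Lemma \ref{LEM:B}. Therefore $u_J\to U$ in $C([0,T];\hb^s_{p,q})$, and $u=u_J$ has the required properties for large $J$.\qed

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I}, Geom. Funct. Anal. 3 (1993), 107--156.

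\bibitem{CK} R.~Carles, T.~Kappeler, \emph{Norm-inflation with infinite loss of regularity for periodic NLS equations in negative Sobolev spaces}, Bull. Soc. Math. France 145 (2017), 623--642.

\bibitem{Gr00} A.~Gr\"unrock, \emph{Some local wellposedness results for nonlinear Schr\"odinger equations below $L^2$}, arXiv:math/0011157.

\bibitem{Gr04} A.~Gr\"unrock, \emph{An improved local well-posedness result for the modified KdV equation}, Int. Math. Res. Not. 2004, no. 61, 3287--3308.

\bibitem{GH} A.~Gr\"unrock, S.~Herr, \emph{Low regularity local well-posedness of the derivative nonlinear Schr\"odinger equation with periodic initial data}, SIAM J. Math. Anal. 39 (2008), 1890--1920.

\bibitem{HK} S.~Herr, B.~Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$}, Forum Math. Pi 12 (2024), e14.

\bibitem{KPV} C.~Kenig, G.~Ponce, L.~Vega, \emph{Quadratic forms for the 1-D semilinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 348 (1996), 3323--3353.

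\bibitem{Ki09} N.~Kishimoto, \emph{Low-regularity bilinear estimates for a quadratic nonlinear Schr\"odinger equation}, J. Differential Equations 247 (2009), 1397--1439.

\bibitem{Ki19} N.~Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 18 (2019), 1375--1402.

\bibitem{Liu} R.~Liu, \emph{Local well-posedness of the periodic nonlinear Schr\"odinger equation with a quadratic nonlinearity $\cj u^2$ in negative Sobolev spaces}, arXiv:2210.15066.

\bibitem{LO} R.~Liu, T.~Oh, \emph{Sharp local well-posedness of the two-dimensional periodic nonlinear Schr\"odinger equation with a quadratic nonlinearity $|u|^2$}, arXiv:2203.15389.

\bibitem{OS} S.~Oh, A.~Stefanov, \emph{Improved local well-posedness for the periodic ``good'' Boussinesq equation}, arXiv:1201.1942.

\bibitem{Oh} T.~Oh, \emph{Invariance of the white noise for KdV}, Comm. Math. Phys. 292 (2009), 217--236.

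\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.

\bibitem{ST} E.~Szemer\'edi, W.~T.~Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.

\bibitem{Th} L.~Thomann, \emph{Low regularity for a quadratic Schr\"odinger equation on the circle}, arXiv:0810.4691.

\bibitem{Pre} \emph{Lossless global endpoint Strichartz estimates on waveguides via subcritical periodic Strichartz estimates}, preprint, arXiv:2612.31158.

\end{thebibliography}
\end{document}
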